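\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\circl}{\mathbb{S}^1}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\voct}{v_{\textup{oct}}}
\newcommand{\vtet}{v_{\textup{tet}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\MainStatement}{%
Let $n\geq 3$ and let $M$ be the complement in $\TT^3$ of disjoint rods $R_1,\ldots,R_n$, where $R_n$ is vertical and $R_1,\ldots,R_{n-1}$ are horizontal, listed by decreasing height, with directions $(p_i,q_i,0)$. Read the indices of the horizontal rods modulo $n-1$, and assume that no $R_i$ is parallel to $R_{i+1}$. Choose continued fraction expansions $p_i/q_i=[c_{i1};c_{i2},\ldots,c_{im_i}]$, and put $L=2(m_1+\cdots+m_{n-1})$. Let $C$ be the least of all the numbers $|c_{i1}-c_{(i-1)1}|$ and all the numbers $|c_{ij}|$ with $j\geq 2$.
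\begin{enumerate}
\item The manifold $M$ is hyperbolic, and $\vol(M)\leq L\,\voct$.
\item If $C\geq 4$, then
\[
\vol(M)\geq\left(1-\frac{2\pi^2}{C^2+4}\right)^{3/2}L\,\voct .
\]
\item The upper bound is asymptotically sharp: with $n$ and the lengths $m_i$ fixed, the coefficients can be chosen to make $\vol(M)$ arbitrarily close to $L\,\voct$.
\end{enumerate}}

\newcommand{\GeneralStatement}{%
Let $M$ be a hyperbolic complement of disjoint rods $R_1,\ldots,R_n$ in $\TT^3$, with directions $(p_i,q_i,z_i)$. Assume that the vertical rods are $R_{k+1},\ldots,R_n$, where $1\leq k<n$, and put
\[
I=\sum_{1\leq i<j\leq k}|p_iq_j-p_jq_i|+\sum_{1\leq i\leq k}\bigl(\gcd(p_i,q_i)-1\bigr).
\]
Then $n\,\vtet<\vol(M)\leq 2\,\voct\,I<8\,\vtet\,I$.}

\title[Farey loops and volumes of rod complements]{Farey loops and volume bounds \\ for rod complements in the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

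\begin{document}

\begin{abstract}
Rod packings from crystallography give links of closed geodesics in the $3$-torus. For one vertical rod and a stack of horizontal rods, Do, Hui and Purcell bounded the hyperbolic volume of the complement above and below by the lengths of continued fractions. We give a short proof of their theorem. We drill out the convergents of the continued fractions and find the length of each meridian from one relation in the homology of the $3$-torus. No annular Dehn filling is needed, and the lower bound holds with a weaker hypothesis and a better constant.
\end{abstract}

\maketitle

\section{Introduction}

Crystallographers describe many solids by the arrangement of their chains of atoms, treating each chain as an infinite cylinder~\cite{OA}. The quotient of such an arrangement by its translation lattice is a link of closed geodesics, or \emph{rods}, in the $3$-torus $\TT^3$. Hui and Purcell began the study of the geometry of these links~\cite{HP}, and Hui determined which of them have hyperbolic complement~\cite{Hui}. The volume of a hyperbolic complement is a topological invariant, and one would like to estimate it from the directions of the rods.

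The main theorem of Do, Hui and Purcell~\cite{DHP} does this for stacked rods. Our purpose is to give a simpler proof of it, in the following slightly stronger form. A rod is \emph{vertical} if its direction is $(0,0,1)$, and \emph{horizontal} if the last coordinate of its direction is zero. We write $\voct\approx 3.664$ and $\vtet\approx 1.015$ for the volumes of the regular ideal octahedron and tetrahedron.

\begin{named}{Theorem~\ref{Thm:Main}}
\MainStatement
\end{named}

In~\cite[Theorem~5.7]{DHP}, part (2) requires $C\geq 6$ and has $4\pi^2$ in place of $2\pi^2$. At $C=6$, the factor in front of $L\,\voct$ improves from about $0.0015$ to about $0.36$.

The original proof starts from rods parallel to the coordinate axes. It twists them into the required directions by nested annular Dehn fillings, merges parallel rods to obtain a hyperbolic parent manifold, and combines the filling coefficients on the merged rods. We leave the given rods where they are and drill out further horizontal rods, one for each step of a walk through the convergents. Every filling is then along a meridian. The key observation is that the meridian of a rod of direction $w_j$, lying between rods of directions $w_{j-1}$ and $w_{j+1}$, has length
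\[
\sqrt{2\bigl(\det(w_{j-1},w_{j+1})^2+4\bigr)} .
\]
By the recurrence for convergents, these determinants are, up to sign, the numbers that define $C$. As in~\cite{DHP}, the general Dehn filling inequalities of Thurston~\cite{Thurston} and of Futer, Kalfagianni and Purcell~\cite{FKP} then give the two bounds. Hyperbolicity, which~\cite{DHP} takes from Hui's classification, is deduced here in one paragraph from Thurston's hyperbolisation theorem. We quote no result about rod complements.

Several ingredients come from earlier work. The decomposition of the drilled manifold into octahedra is due to Pinsky, Purcell and Rodr\'{\i}guez-Migueles~\cite[Theorem~4.2]{PPR}; see also~\cite{HP} and, for the corresponding drilling of punctured torus bundles, \cite[Appendix~B]{GF}. We reprove it, since we need the cusps. The closest work to ours is that of Rodr\'{\i}guez-Migueles~\cite{RM}, who used this decomposition to obtain the upper bound, in the sharper form of a sum of Farey distances. Our proof of the upper bound is his. His lower bound has a constant that is not explicit, so it does not yield (2). Gluing along thrice-punctured spheres goes back to Adams~\cite{Adams85}, and the view of continued fractions as paths in the Farey graph is classical; see~\cite{BHS}. What we add is the computation of the meridians, which replaces the surgery constructions of~\cite{DHP}, together with the use of larger horoballs and the short route to hyperbolicity.

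The same octahedron also gives the other volume estimate of Do, Hui and Purcell~\cite[Theorem~3.2]{DHP}, whose upper bound $8\,\vtet\,I$ was deduced from a theorem of Cremaschi and Rodr\'{\i}guez-Migueles~\cite{CRM}.

\begin{named}{Theorem~\ref{Thm:General}}
\GeneralStatement
\end{named}

The lower bound here is a general inequality of Adams, as it is in~\cite{DHP}. The count of two octahedra for each crossing is that of Costantino and D.~Thurston~\cite{CT}, and we do not claim it as new.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{Sec:Prelim} fixes notation, states the quoted theorems and proves a gluing lemma.
\item Section~\ref{Sec:Farey} computes the volume and the meridians of the drilled manifold.
\item Section~\ref{Sec:Sharp} proves Theorem~\ref{Thm:Main}.
\item Section~\ref{Sec:General} proves Theorem~\ref{Thm:General}. It plays no part in the proof of the main theorem.
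\item Section~\ref{Sec:Discussion} raises two questions.
\end{itemize}

\section{Preliminaries} \label{Sec:Prelim}

All $3$-manifolds are orientable. Unless geometric finiteness is mentioned, \emph{hyperbolic} means complete and of finite volume. Directions of rods are primitive integer vectors, taken up to sign.

\subsection{Stacked rods}

Write $\TT^3=\TT^2\times\circl$ with $\TT^2=\RR^2/\ZZ^2$, and regard $\ZZ^2=H_1(\TT^2)$ as a subgroup of $H_1(\TT^3)$. Let $v_1,\ldots,v_k$ be a cyclic sequence of primitive vectors in $\ZZ^2$, with $k\geq 2$. Choose $k$ distinct levels $\TT^2\times\{h_i\}$ in cyclic order. We denote by $M(v_1,\ldots,v_k)$ the complement of the vertical rod $\{0\}\times\circl$ and of the horizontal rods
\[
\bigl\{x\in\TT^2:\det(v_i,x)\in\tfrac12+\ZZ\bigr\}\times\{h_i\},\qquad i=1,\ldots,k.
\]
Any horizontal rod that misses the vertical rod can be slid within its level to such a position. Hence the manifold in Theorem~\ref{Thm:Main} is $M(v_1,\ldots,v_{n-1})$ with $v_i=(p_i,q_i)$.

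The $i$th level meets $M(v_1,\ldots,v_k)$ in a torus minus a circle and a point. This is a thrice-punctured sphere, which we call $P_i$. Cutting along all the $P_i$ gives $k$ pieces, called \emph{slabs}.

\subsection{Continued fractions}

In an expansion $p/q=[c_1;c_2,\ldots,c_m]$ the coefficients are integers of either sign, nonzero after the first. The \emph{convergents} are the vectors
\[
u_0=(1,0),\qquad u_1=(c_1,1),\qquad u_j=c_ju_{j-1}+u_{j-2}\quad(2\leq j\leq m).
\]
The last is $u_m=\pm(p,q)$, and the recurrence gives
\begin{equation} \label{Eq:Det}
|\det(u_{j-1},u_j)|=1\quad(j\geq 1),\qquad |\det(u_{j-2},u_j)|=|c_j|\quad(j\geq 2).
\end{equation}
Following~\cite{DHP}, we allow the empty expansion of $1/0$, with $m=0$. A difference that refers to an empty expansion is left out of the definition of $C$, and $C=\infty$ if no numbers remain.

\subsection{Hyperbolisation, filling and gluing}

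The main proof quotes the following two theorems.

\begin{theorem}[Thurston; see~\cite{Morgan,Kapovich}] \label{Thm:Pared}
Let $W$ be a handlebody of genus two. Let $A\subset\partial W$ be a union of disjoint closed annuli whose cores generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(W)$. Then $W\setminus A$ is homeomorphic to a closed metric neighbourhood of the convex core of a geometrically finite hyperbolic $3$-manifold, with the annuli corresponding to the cusps.
\end{theorem}

This is a case of the hyperbolisation theorem for pared manifolds. The pair $(W,A)$ is pared because $W$ is aspherical and irreducible, a free group contains no $\ZZ^2$, and distinct maximal cyclic subgroups of a free group are self-normalising and intersect trivially.

\begin{theorem} \label{Thm:Filling}
Let $M$ and $N$ be hyperbolic $3$-manifolds, with $M$ obtained by Dehn filling some of the cusps of $N$.
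\begin{enumerate}
\item \textup{(Thurston~\cite[Theorem~6.5.6]{Thurston})} We have $\vol(M)\leq\vol(N)$.
\item \textup{(Futer--Kalfagianni--Purcell~\cite[Theorem~1.1]{FKP})} Suppose that the filled cusps have horoball neighbourhoods with disjoint interiors, on whose boundaries all the filling slopes have length at least $\ell>2\pi$. Then $\vol(M)\geq(1-4\pi^2/\ell^2)^{3/2}\,\vol(N)$.
\end{enumerate}
\end{theorem}

In~\cite{FKP} the neighbourhoods are disjoint. Tangencies are allowed by shrinking them slightly and passing to the limit.

A \emph{block} is a hyperbolic $3$-manifold with totally geodesic boundary whose boundary components are thrice-punctured spheres. The next lemma is standard; compare~\cite{Adams85}.

\begin{lemma} \label{Lem:Gluing}
Suppose that finitely many disjoint thrice-punctured spheres cut a $3$-manifold into pieces homeomorphic to blocks. Then the manifold is hyperbolic, and its volume is the sum of the volumes of the blocks.
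\end{lemma}

\begin{proof}
The hyperbolic metric on a thrice-punctured sphere is unique up to isotopy. After an isotopy near each sphere, the blocks are therefore glued by isometries. Each cusp of a block that meets the boundary has flat cylinders as horospherical cross-sections. Choose all these cylinders to have the same small circumference. Their boundary horocycles then match, so they close up into horospherical tori, and the glued metric is complete.
\end{proof}

\section{Farey loops in the 3-torus} \label{Sec:Farey}

Let $Q$ be the cube $[0,1]^3$ with its four vertical edges removed, together with the midlines $[0,1]\times\{\frac12\}\times\{0\}$ and $\{\frac12\}\times[0,1]\times\{1\}$ of its bottom and top; see Figure~\ref{Fig:Cube}. Shrinking the six removed arcs to points shows that $Q$ is an ideal octahedron. Its faces are the four vertical \emph{sides} of the cube and four \emph{lids}, which are the halves of the bottom and top. The two midlines are opposite vertices, called the \emph{poles}.

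\begin{figure}[ht]
\begin{tikzpicture}[x={(2.6cm,0cm)},y={(1cm,0.7cm)},z={(0cm,2cm)}]
\draw (0,0,0)--(1,0,0)--(1,1,0);
\draw[dashed] (1,1,0)--(0,1,0)--(0,0,0);
\draw (0,0,1)--(1,0,1)--(1,1,1)--(0,1,1)--cycle;
\foreach \a/\b in {0/0,1/0,1/1,0/1} {\draw[blue,very thick] (\a,\b,0)--(\a,\b,1);}
\draw[red,very thick] (0,0.5,0)--(1,0.5,0);
\draw[red,very thick] (0.5,0,1)--(0.5,1,1);
\draw[thick] (0.42,0,1) .. controls (0.42,0,0.84) and (0.58,0,0.84) .. (0.58,0,1);
\node at (0.62,0,0.78) {\small seam};
\end{tikzpicture}
\caption{The octahedron $Q$. The thick straight arcs are its ideal vertices, with the poles in red. The seam is defined in the proof of Proposition~\ref{Prop:Farey}.}
\label{Fig:Cube}
\end{figure}

\begin{lemma} \label{Lem:Blocks}
Identifying opposite sides of $Q$ by translations gives a block $B$ of volume $\voct$. Doubling $Q$ along its lids gives a block $B'$ of volume $2\,\voct$.
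\end{lemma}

\begin{proof}
Give $Q$ the metric of the regular ideal octahedron, whose dihedral angles are $\pi/2$, and glue by isometries. Every edge lies between a side and a lid. In both cases the edges are thus identified in pairs with total angle $\pi$, so the boundary is totally geodesic. Small horoballs of equal size at the six vertices are respected by the gluing, so the metric is complete. A boundary component of $B$ is a torus minus a circle and a point, and one of $B'$ is the double of an ideal triangle. Both are thrice-punctured spheres.
\end{proof}

\begin{definition}
A \emph{Farey loop} is a cyclic sequence $w_1,\ldots,w_L$ in $\ZZ^2$ with $|\det(w_j,w_{j+1})|=1$ for all $j$. Repeated vectors are allowed. The \emph{turn} at the $j$th term is $t_j=|\det(w_{j-1},w_{j+1})|$.
\end{definition}

\begin{proposition} \label{Prop:Farey}
For a Farey loop $w_1,\ldots,w_L$, the manifold $N=M(w_1,\ldots,w_L)$ is hyperbolic with volume $L\,\voct$. The cusps of the horizontal rods have horoball neighbourhoods with disjoint interiors, on whose boundaries the meridian of the $j$th rod has length $\sqrt{2(t_j^2+4)}$.
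\end{proposition}

\begin{proof}
In the coordinates $(a,b)$ on $\TT^2$ given by $x=aw_j+bw_{j+1}$, the $j$th rod is $b=\frac12$ and the next is $a=\frac12$. The slab between them is therefore $B$, and Lemma~\ref{Lem:Gluing} gives the first statement.

\emph{The cusps.} Place $Q$ in the upper half-space with its poles at $\infty$ and $(1+i)/2$ and its other vertices at $0,1,1+i,i$. The centre of $Q$ has height $1/\sqrt2$, and the faces that avoid $\infty$ lie on hemispheres of radius $1/2$. So the horosphere about $\infty$ through the centre meets $Q$ in a square of side $\sqrt2$. By symmetry the same holds at the other pole, and the two horoballs are tangent at the centre.

Two opposite edges of each square lie on sides of $Q$. In $B$ they are identified to one arc, the \emph{seam}, and the square becomes a flat cylinder of circumference and height $\sqrt2$. At the $j$th rod, the cylinders from the two adjacent slabs have equal circumference, so they fit together into a cusp torus. These tori bound the required neighbourhoods. The core $\lambda$ of either cylinder is parallel to the rod, so it has class $w_j$ in $H_1(\TT^3)$ when suitably oriented.

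\emph{The meridian.} Fix $j$ and choose the signs of $w_{j\pm1}$ so that $\det(w_j,w_{j\pm1})=1$. Then
\[
w_{j+1}-w_{j-1}=\tau w_j,\qquad\text{where } |\tau|=t_j .
\]
In the $j$th level, consider the oriented segments $\sigma_\pm=\{s\,w_{j\pm1}:-\frac12<s<\frac12\}$. Both run in the same sense from one side of the rod to the other, through the puncture made by the vertical rod. The two halves of $\sigma_\pm$ are edges of the octahedron between $P_j$ and $P_{j\pm1}$, and the seam of that octahedron steps over the rod from one half to the other. This seam and the part of $\sigma_\pm$ between its endpoints form a loop in $\TT^3$ of class $w_{j\pm1}$.

A thrice-punctured sphere has only one simple geodesic joining two given distinct cusps. Hence the isotopy of $P_j$ that makes the gluing isometric carries $\sigma_-$ to $\sigma_+$. It extends over the puncture and does not change the classes of the two loops. After the isotopy, the two seams join to form a closed geodesic $\nu$ of length $2\sqrt2$ on the cusp torus, which crosses $\lambda$ once at a right angle. Subtracting one loop from the other cancels the segments and leaves
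\[
[\nu]=w_{j+1}-w_{j-1}=\tau\,[\lambda]\quad\text{in } H_1(\TT^3).
\]
The meridian is the only slope that is null-homologous in $\TT^3$, so it is $\nu-\tau\lambda$. Its length is $\sqrt{8+2\tau^2}$.
\end{proof}

\section{Sharp volume bounds for stacked rods} \label{Sec:Sharp}

We first settle hyperbolicity. The blocks in the following proof are the convex cores of the doubly cusped punctured torus groups; compare~\cite{KMS}.

\begin{lemma} \label{Lem:Hyperbolic}
If $v_i\neq\pm v_{i+1}$ for every $i$ modulo $k$, then $M(v_1,\ldots,v_k)$ is hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Gluing}, it suffices to show that each slab is homeomorphic to a block. Let $\Sigma$ be a compact one-holed torus. The slab between $P_i$ and $P_{i+1}$ is homeomorphic to $W\setminus A$, where $W=\Sigma\times[0,1]$ and $A$ consists of $\partial\Sigma\times[0,1]$ and annuli in $\partial W$ about the two horizontal rods. The three cores have homology classes $0$, $\pm v_i$ and $\pm v_{i+1}$, so they generate non-conjugate subgroups. None is a proper power, since the first is the commutator of a free basis and the others are primitive in homology. Thus Theorem~\ref{Thm:Pared} applies. The convex core is three-dimensional: otherwise the slab would be $P_i\times[0,1]$, whereas the image of $H_1(P_i)$ in $H_1(W)=\ZZ^2$ has rank one. So the core is homeomorphic to the slab. It has finite volume, and its boundary is totally geodesic because a thrice-punctured sphere carries no compactly supported measured lamination along which to bend.
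\end{proof}

\begin{theorem} \label{Thm:Main}
\MainStatement
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:Hyperbolic} shows that $M$ is hyperbolic. Let $u_{i0},\ldots,u_{im_i}$ be the convergents of $p_i/q_i$. Walk out along them and back again, forming the string of $2m_i$ vectors
\[
u_{i0},\ u_{i1},\ \ldots,\ u_{im_i},\ \ldots,\ u_{i1}.
\]
Every nonempty string starts at $(1,0)$. By~\eqref{Eq:Det}, the strings for $i=1,\ldots,n-1$, written one after another, form a Farey loop of length $L$. Let $N$ be its manifold from Proposition~\ref{Prop:Farey}.

For each $i$, mark the term $u_{im_i}=\pm(p_i,q_i)$. If $m_i=0$, mark instead the first term $(1,0)$ of the next string, which is nonempty because $R_{i+1}$ is not parallel to $R_i$. The marked terms are the directions of $R_1,\ldots,R_{n-1}$ in their cyclic order. Hence $M$ is obtained from $N$ by filling the unmarked horizontal rods along their meridians. Theorem~\ref{Thm:Filling}(1) gives $\vol(M)\leq\vol(N)=L\,\voct$, which proves (1).

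There are two kinds of unmarked term. A term $u_{i(j-1)}$ with $2\leq j\leq m_i$ lies between $u_{i(j-2)}$ and $u_{ij}$, so its turn is $|c_{ij}|$ by~\eqref{Eq:Det}. An unmarked first term $u_{i0}$ lies between $(c_{(i-1)1},1)$ and $(c_{i1},1)$, so its turn is $|c_{i1}-c_{(i-1)1}|$. By Proposition~\ref{Prop:Farey}, every filling slope has length at least $\ell=\sqrt{2(C^2+4)}$. If $C\geq 4$, then $\ell\geq\sqrt{40}>2\pi$, and Theorem~\ref{Thm:Filling}(2) gives (2).

For (3), take $c_{ij}=iK$ for all $i$ and $j$, where $K\geq 4$ is an integer. The fraction $p_i/q_i$ lies in $[iK,iK+1)$ whenever $m_i>0$, so consecutive rods are not parallel. Moreover $C\geq K$. By (1) and (2), the volume tends to $L\,\voct$ as $K\to\infty$.
\end{proof}

For example, the fractions $21/5=[4;5]$ and $0/1=[0]$ give the loop
\[
(1,0),\ (4,1),\ \mathbf{(21,5)},\ (4,1),\ (1,0),\ \mathbf{(0,1)},
\]
with the marked terms in bold. The turns at the unmarked terms are $4,5,5,4$.

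\begin{remark}
The loop need not return to $(1,0)$ between rods. The same proof gives (1) and (2) for any Farey loop of length $L$ that visits the directions of the rods in order, with $C$ the least turn at an unmarked term.
\end{remark}

\section{Volume bounds for arbitrary rod complements} \label{Sec:General}

We now use the block $B'$ in place of $B$.

\begin{theorem} \label{Thm:General}
\GeneralStatement
\end{theorem}

\begin{proof}
The rods $R_1,\ldots,R_k$ project onto circles in $\TT^2$. These are not all parallel, since otherwise $M$ would contain a non-separating incompressible vertical torus. In particular $n\geq 3$ and $I\geq 1$. Adams showed that every hyperbolic $3$-manifold with $n\geq 3$ cusps has volume greater than $n\,\vtet$~\cite[Theorem~3.4]{Adams88}, which is the first inequality. The last holds because $2\,\voct<7.33$ and $8\,\vtet>8.11$.

Translate the rods slightly, so that the circles are distinct and have no triple points. The rod $R_i$ covers its circle $d_i=\gcd(p_i,q_i)$ times. In coordinates in which that circle is $(\RR/\ZZ)\times\{0\}$, perturb $R_i$ so that it projects to the curve $(s,\varepsilon\cos(2\pi s/d_i))$, where $s\in\RR/d_i\ZZ$. This curve has $d_i-1$ double points, which miss the other curves if the origin is generic. The projections of $R_i$ and $R_j$ cross $|p_iq_j-p_jq_i|$ times. Altogether we obtain a $4$-valent graph $G\subset\TT^2$ with $I$ vertices.

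The graph $G$ is connected and carries two independent homology classes, so its complementary regions are discs. No region lies under two vertical rods, since these would cobound an essential annulus in $M$. Drill a vertical rod over each region that has none, and call the result $N$.

Draw the dual graph of $G$ with its vertices at the vertical rods. Over each dual edge lies an annulus pierced once by a rod, which is a thrice-punctured sphere in $N$. These spheres cut $N$ into $I$ pieces. Each piece is $[0,1]^2\times\circl$ minus the four corner circles and two disjoint strands, one over each midline of the square. A fibre-preserving homeomorphism makes both strands horizontal, so the piece is $B'$. Lemma~\ref{Lem:Gluing} and Theorem~\ref{Thm:Filling}(1) now give $\vol(M)\leq\vol(N)=2\,\voct\,I$.
\end{proof}

\section{Further questions} \label{Sec:Discussion}

The proof of Lemma~\ref{Lem:Hyperbolic} writes the volume of $M(v_1,\ldots,v_k)$ as a sum of terms that each depend on just two consecutive directions. Let $d$ denote distance in the Farey graph. Rodr\'{\i}guez-Migueles showed that the ratio of the volume to $\sum_i d(v_i,v_{i+1})$ is bounded below by a positive constant~\cite{RM}.

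\begin{question}
What is the infimum of this ratio over all hyperbolic manifolds $M(v_1,\ldots,v_k)$?
\end{question}

The rods added in Section~\ref{Sec:General} are also filled along meridians, but there we have made no estimate of their lengths.

\begin{question}
Can a general collection of rods be enlarged to one with octahedral complement in such a way that the new meridians are read off from the directions, as in Proposition~\ref{Prop:Farey}?
\end{question}

\end{document}
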